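\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title[Concentration of entropy dissipation]{A short proof of the concentration of entropy dissipation for quasi-entropy solutions to 1d scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ancona, Marconi and Talamini showed that the entropy dissipation of a quasi-entropy solution to a one-dimensional scalar conservation law with weakly genuinely nonlinear flux is concentrated on a $1$-rectifiable set. We give a short, self-contained proof. It treats one Kruzhkov entropy at a time and reduces the theorem to an elementary property of two planar vector fields with disjoint supports. The flux only needs to be Lipschitz, and no nonlinearity is required. The same property yields the concentration result for the isentropic Euler system with $\gamma=3$.
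\end{abstract}

\maketitle

\section{Introduction}

We study the scalar conservation law
\begin{equation}\label{eq:cl}
\partial_t u+\partial_x f(u)=0\qquad\text{in an open set }\Omega\subset\R^2 .
\end{equation}
A bounded function $u$ is called a \emph{quasi-entropy solution} of \eqref{eq:cl} if
\[
\mu_\eta:=\partial_t\eta(u)+\partial_x q(u)
\]
is a locally finite measure whenever $\eta\in C^2$ and $q'=\eta'f'$. These measures have no prescribed sign, and the one associated with $\eta(u)=u$ need not vanish. Thus $u$ solves a balance law
\begin{equation}\label{eq:balance}
\partial_t u+\partial_x f(u)=m
\end{equation}
with a measure source $m$. The class contains the entropy solutions of Kruzhkov \cite{Kr} and, more generally, the \emph{finite entropy solutions}, for which $m=0$ and which occur in large deviation problems \cite{BBMN}. Sources are needed for systems: away from vacuum, the Riemann invariants of the isentropic Euler system with $\gamma=3$ are quasi-entropy solutions of the Burgers equation \cite{AMT}.

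The kinetic formulation of \cite{LPT1} extends to this class \cite{DOW}. In the form of \cite[Proposition 2.3]{AMT}, $u$ is a quasi-entropy solution exactly when
\begin{equation}\label{eq:kin}
\partial_t\chi+\partial_x\big(f'(v)\chi\big)=\partial_v\mu_1+\mu_0,
\qquad \chi(t,x,v):=\mathbf 1_{\{v\le u(t,x)\}},
\end{equation}
for some locally finite measures $\mu_0,\mu_1$ supported in $\Omega\times[\inf u,\sup u]$. Here $\mu_0$ accounts for the source and $\mu_1$ for the dissipation.

For a $BV$ solution, the chain rule shows that dissipation takes place only on the jump set. De Lellis, Otto and Westdickenberg \cite{DOW} constructed a rectifiable jump set $\mathbf J$ without the $BV$ assumption, for nondegenerate fluxes in any dimension, and asked whether it carries all of the dissipation. In one space dimension this was proved for entropy solutions by De Lellis and Rivi\`ere \cite{DR}, under a restriction on the zeros of $f''$, and by Bianchini and Marconi \cite{BM} for all smooth fluxes. Marconi \cite{Mar1} proved it for finite entropy solutions of the Burgers equation; see \cite{Mar3,TWW} for the related problems in micromagnetics and for the eikonal equation. The case of quasi-entropy solutions with a weakly genuinely nonlinear $C^2$ flux is the theorem of Ancona, Marconi and Talamini \cite[Theorem 4.5]{AMT}.

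Their proof takes place in the variables $(t,x,v)$. The hypograph and the epigraph of $u$ are represented by curves with $BV$ velocity, as in \cite{Mar2}, and the two representations are coupled by a transport plan. The plan is then split according to the intervals of convexity of $f$. Within each interval one builds barrier curves. Jumps from one interval to another are handled by a density estimate and by the structure theorem of \cite{DOW}.

\subsection{Results and plan of the paper}
We prove this result, Theorem \ref{thm:main} below, for every Lipschitz flux. The idea is to integrate out the kinetic variable \emph{before} introducing any curve. For a fixed level $k$, the functions $(u-k)^+$ and $(k-u)^+$ solve continuity equations in the plane, with bounded velocities and measure sources, and they are never positive at the same point. This alone prevents the trajectories of one from crossing those of the other, so convexity plays no role. Dissipation at level $k$ means that the two densities lose mass, or gain mass, at the same place. The absence of crossings confines such places to countably many Lipschitz graphs.

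In Section \ref{sec:kin} we fix the notion of minimal pair $(\mu_0,\mu_1)$ and slice \eqref{eq:kin} into Kruzhkov entropy productions. One inequality in the definition of minimality in \cite{AMT} needs an interpretation, which is discussed in Remark \ref{rem:order}.

In Section \ref{sec:lag} we prove the statement about planar fields, Proposition \ref{prop:planar}. Comparing two families of curves that cannot cross, and sorting pairs of curves by a rational point that separates them, are ideas of Marconi \cite{Mar1}, also used in \cite{AMT}. What is new here is their use at a fixed level, with the dissipation located at the \emph{endpoints} of the curves, together with the proof of non-crossing that this allows.

In Section \ref{sec:structure} we deduce Theorem \ref{thm:main}. Its proof uses only textbook measure theory. In Section \ref{sec:euler} we recover the concentration theorem of \cite{AMT} for the Euler system with $\gamma=3$.

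\section{Kinetic formulation and Kruzhkov entropies}\label{sec:kin}

We normalize $u$ to take values in $[0,1]$; any compact interval would do. The flux is Lipschitz on $[0,1]$, and we extend it to an $L$-Lipschitz function on $\R$, with $L>0$. By a \emph{graph} we always mean a set $\{(t,\gamma(t)):t\in\R\}$ with $\gamma:\R\to\R$ an $L$-Lipschitz function. The operators $\nabla$ and $\dive$ act on $(t,x)$, and $p(t,x,v)=(t,x)$. If $\mu$ is a measure on $\Omega\times\R$ and $A\subset\Omega$, we abbreviate $\mu\llcorner(A\times\R)$ to $\mu\llcorner A$.

\subsection{Minimal pairs}
Let $\mathbf P_\chi$ be the set of pairs $(\mu_0,\mu_1)$ of locally finite measures on $\Omega\times\R$, supported in $\Omega\times[0,1]$, that satisfy \eqref{eq:kin}. For such a pair we put
\[
\nu_0:=p_\sharp|\mu_0|,\qquad \nu_1:=p_\sharp|\mu_1|,\qquad \nu:=\nu_0+\nu_1 .
\]
Testing \eqref{eq:kin} with functions that do not depend on $v$ near $[0,1]$ gives \eqref{eq:balance} with $m=p_\sharp\mu_0$. In particular $|m|\le\nu_0$.

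\begin{defi}\label{def:order}
For two pairs in $\mathbf P_\chi$, the relation $(\hat\mu_0,\hat\mu_1)\preceq(\mu_0,\mu_1)$ means that
\[
\hat\mu_1^+\le\mu_1^+,\qquad \hat\mu_1^-\le\mu_1^-,\qquad p_\sharp|\hat\mu_0|\le p_\sharp|\mu_0| .
\]
A pair is \emph{minimal} if no other pair precedes it.
\end{defi}

Every pair is preceded by a minimal one. Indeed, the pairs preceding $(\mu_0,\mu_1)$ form a weakly$^*$ compact set, on which one minimizes $\int\zeta\dif\hat\nu_1$ for a positive continuous $\zeta\in L^1(\nu_1)$.

\begin{remark}\label{rem:order}
In \cite[Definition 3.17]{AMT} the last condition is written $|\hat\mu_0|\le|\mu_0|$. We read it for the $(t,x)$-marginals. If it is read for the total masses, every minimal pair is also minimal in our sense, so that case is covered too.

It cannot be read as an inequality between measures on $\Omega\times\R$, because the theorem would then be false. Take any flux and
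\[
\Omega=(0,1)\times\R,\qquad u(t,x)=t,\qquad \mu_0=\mathscr L^2\otimes\delta_0,\qquad \mu_1=-\mathscr L^3\llcorner\{0<v<t\}.
\]
A competitor with $|\hat\mu_0|\le|\mu_0|$ has $\hat\mu_0$ concentrated on $\{v=0\}$ and $p_\sharp\hat\mu_0=m=\mathscr L^2$. Hence $\hat\mu_0=\mu_0$, and then $\hat\mu_1=\mu_1$. So this pair would be minimal, although $\nu_1=t\,\mathscr L^2$. The order must allow the source to move in the $v$ direction, as it does in the construction of \cite[Theorem 3.14]{AMT}.
\end{remark}

\subsection{Slicing the kinetic equation}
Fix a pair in $\mathbf P_\chi$. For $k\in\R$ consider the Kruzhkov field
\[
B_k:=\int_k^\infty\chi(\cdot,v)\,\big(1,f'(v)\big)\dif v=\mathbf 1_{\{u>k\}}\big(u-k,\ f(u)-f(k)\big),
\qquad \alpha_k:=\dive B_k .
\]
Then $\alpha_k=m$ for $k\le0$ and $\alpha_k=0$ for $k\ge1$. Let $K$ be the set of levels $k$ for which the distribution $\alpha_k$ is a locally finite measure. Define a locally finite measure $M$ on $\Omega\times\R$ by
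\[
\int\Phi\dif M:=\int\Big(\int_{-\infty}^v\Phi(t,x,k)\dif k\Big)\dif\mu_0(t,x,v)-\int\Phi\dif\mu_1 .
\]
It follows from the definition that, for every Borel set $A\subset\Omega$,
\begin{equation}\label{eq:M}
\partial_v(\mu_1\llcorner A)+\mu_0\llcorner A=-\partial_v(M\llcorner A),
\end{equation}
and that $M\llcorner A=0$ if $\nu(A)=0$.

\begin{lemma}\label{lem:slice}
Almost every $k$ belongs to $K$, and $M=\alpha_k\otimes\mathrm dk$, $|M|=|\alpha_k|\otimes\mathrm dk$.
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(\R)$. Since all terms of \eqref{eq:kin} vanish for $v>1$, we may test it with $\phi(t,x)\int_{-\infty}^v\psi$. This gives
\begin{equation}\label{eq:slice}
\int\psi(k)\,\langle\alpha_k,\phi\rangle\dif k=\int\phi\,\psi\dif M .
\end{equation}
Hence the $v$-marginal of $\phi M$ is absolutely continuous for every $\phi$. So $M$ vanishes on all bounded Borel rectangles $A\times N$ with $A\Subset\Omega$ and $\mathscr L^1(N)=0$, and therefore $|M|(\Omega\times N)=0$ for every null set $N$. By the disintegration theorem \cite[Theorem 2.28]{AFP}, there are locally finite measures $M_k$ on $\Omega$ with $M=M_k\otimes\mathrm dk$ and $|M|=|M_k|\otimes\mathrm dk$. Using \eqref{eq:slice} for a countable dense family of functions $\phi$, we get $M_k=\alpha_k$ for a.e.\ $k$.
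\end{proof}

The graphs found in Section \ref{sec:lag} will depend on $k$. The next lemma lets us compare each single level with $\nu$ on any graph.

\begin{lemma}\label{lem:graph}
Let $G$ be a graph and let $A\subset G\cap\Omega$ be a Borel set with $\nu(A)=0$. Then $|\alpha_k|(A)=0$ for every $k\in K$.
\end{lemma}

\begin{proof}
We first recall the standard bound (cf.\ \cite{CF})
\begin{equation}\label{eq:trace}
|\dive B|\llcorner G\le 2(1+L)\,\|B\|_\infty\,\mathscr H^1\llcorner G ,
\end{equation}
valid for every bounded field $B$ whose divergence is a measure. To prove it, write $G=\{x=\gamma(t)\}$ and test $\dive B$ with the Lipschitz function $\phi(t,x)\,(1-|x-\gamma(t)|/\eps)^+$, where $\phi\in C_c^1(\Omega)$. As $\eps\to0$ we obtain
\[
\Big|\int_G\phi\dif(\dive B)\Big|\le2(1+L)\|B\|_\infty\int|\phi(t,\gamma(t))|\dif t ,
\]
which implies \eqref{eq:trace}.

We may assume $A\Subset\Omega$. Since $M\llcorner A=0$, Lemma \ref{lem:slice} gives $|\alpha_l|(A)=0$ for a.e.\ $l$. For these $l$, by \eqref{eq:trace} and $\|B_k-B_l\|_\infty\le(1+L)|k-l|$,
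\[
|\alpha_k|(A)=|\alpha_k-\alpha_l|(A)\le2(1+L)^2\,|k-l|\,\mathscr H^1(A).
\]
Now let $l\to k$.
\end{proof}

\section{Lagrangian representation of planar fields}\label{sec:lag}

\begin{defi}
A vector field $V=(\rho,\rho b)$ on an open subset of $\R^2$ is \emph{admissible} if $\rho\ge0$ is bounded, $|b|\le L$, and $\dive V$ is a locally finite measure. We call $\rho$ its \emph{density}.
\end{defi}

\subsection{Representation of one field}
Let $\Gamma$ be the set of triples $(\gamma,t^1_\gamma,t^2_\gamma)$, where $\gamma:\R\to\R$ is $L$-Lipschitz and $t^1_\gamma\le t^2_\gamma$ are real numbers. With locally uniform convergence of $\gamma$ and convergence of the two times, $\Gamma$ is a Polish space. We denote a triple simply by $\gamma$ and call it a curve. Its life span, initial point and final point are
\[
I_\gamma:=(t^1_\gamma,t^2_\gamma),\qquad e_1(\gamma):=(t^1_\gamma,\gamma(t^1_\gamma)),\qquad e_2(\gamma):=(t^2_\gamma,\gamma(t^2_\gamma)).
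\]

The following lemma is a special case of Smirnov's decomposition theorem \cite{Sm}. We prove it directly, by the regularization argument commonly used for the superposition principle \cite{AC}.

\begin{lemma}\label{lem:rep}
Let $V=(\rho,\rho b)$ be admissible on $\R^2$ with compact support, and let $\alpha=\dive V$. There is a finite positive measure $\omega$ on $\Gamma$, concentrated on curves with $I_\gamma\ne\emptyset$, such that
\begin{gather}
\int\phi\,\rho\dif t\dif x=\int_\Gamma\int_{I_\gamma}\phi(t,\gamma(t))\dif t\dif\omega(\gamma)\quad\text{for all Borel }\phi\ge0,\label{eq:rep1}\\
(e_1)_\sharp\omega=\alpha^+,\qquad (e_2)_\sharp\omega=\alpha^- .\label{eq:rep2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1.} Assume $\rho\not\equiv0$, and let the subscript $\eps$ denote convolution with a Gaussian of variance $\eps$. Then $\rho_\eps>0$, and the velocity $(\rho b)_\eps/\rho_\eps$ is smooth and bounded by $L$. Let $X(t,y)$ be its flow, with $X(0,y)=y$, and set
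\[
g(t,y):=\rho_\eps(t,X(t,y))\,\partial_yX(t,y),\qquad\text{so that}\qquad \partial_tg=\alpha_\eps(t,X)\,\partial_yX .
\]
Both $g$ and $\partial_tg$ are integrable on $\R^2$, so $g(t,y)\to0$ as $t\to\pm\infty$ for a.e.\ $y$. For such $y$ and every regular value $r>0$ of $g(\cdot,y)$, hence for a.e.\ $r>0$, the set $\{t:g(t,y)>r\}$ is a finite union of bounded intervals $(t^1,t^2)$. Their left endpoints are the solutions of $g=r$ with $\partial_tg>0$, and their right endpoints are those with $\partial_tg<0$. Summing over these intervals, define
\[
\omega_\eps:=\int_\R\int_0^\infty\sum_{(t^1,t^2)}\delta_{(X(\cdot,y),\,t^1,\,t^2)}\dif r\dif y .
\]
The layer cake formula and the one-dimensional area formula give
\[
\int_\Gamma\int_{I_\gamma}\phi(t,\gamma(t))\dif t\dif\omega_\eps=\int\phi(t,X)\,g\dif t\dif y,
\qquad
\int_\Gamma\phi\circ e_1\dif\omega_\eps=\int\phi(t,X)\,(\partial_tg)^+\dif t\dif y,
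\]
and likewise for $e_2$ with $(\partial_tg)^-$. After the change of variables $x=X(t,y)$, these are \eqref{eq:rep1} and \eqref{eq:rep2} for $\omega_\eps$, $\rho_\eps$, $\alpha_\eps$.

\smallskip
\textbf{2.} We have $(\alpha_\eps)^\pm\le(\alpha^\pm)_\eps$, and the curves with both endpoints in a given compact set form a compact subset of $\Gamma$. So the measures $\omega_\eps$ are bounded and tight as $\eps\to0$. Let $\omega$ be a narrow limit point. Identity \eqref{eq:rep1} passes to the limit for $\phi\in C_c(\R^2)$, and then extends to Borel $\phi\ge0$. Moreover $(e_1)_\sharp\omega\le\alpha^+$ and $(e_2)_\sharp\omega\le\alpha^-$, and the difference of these two measures is $\alpha$. This forces \eqref{eq:rep2}. Finally, curves with $t^1_\gamma=t^2_\gamma$ contribute equally to the mutually singular measures $\alpha^+$ and $\alpha^-$, so they are $\omega$-negligible.
\end{proof}

\subsection{Two fields with disjoint supports}

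\begin{prop}\label{prop:planar}
Let $V_1,V_2$ be admissible fields on $\Omega$ whose densities satisfy $\rho_1\rho_2=0$ a.e. Then, outside a countable union of graphs,
\begin{equation}\label{eq:planar}
|\dive V_1-\dive V_2|=|\dive V_1|+|\dive V_2|\qquad\text{as measures.}
\end{equation}
\end{prop}

\begin{proof}
The statement is local, and multiplying by a nonnegative smooth cutoff preserves the hypotheses. We may thus assume that $\Omega=\R^2$ and that the fields have compact support. The two sides of \eqref{eq:planar} differ by twice the sum of the measures
\[
(\dive V_1)^+\wedge(\dive V_2)^+\qquad\text{and}\qquad(\dive V_1)^-\wedge(\dive V_2)^- .
\]
Reversing time exchanges these two, so it is enough to show that the second is concentrated on countably many graphs. Choose Borel representatives with $\rho_1\rho_2=0$ everywhere, and let $\omega_1,\omega_2$ be given by Lemma \ref{lem:rep}.

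\smallskip
\textbf{1.} \emph{The two families do not cross.} For two curves $\gamma_1,\gamma_2$ let
\[
T_\eps(\gamma_1,\gamma_2):=\mathscr L^1\big(\{t\in I_{\gamma_1}\cap I_{\gamma_2}:|\gamma_1(t)-\gamma_2(t)|<\eps\}\big).
\]
By \eqref{eq:rep1}, for a.e.\ $t$ the image of $\omega_i\llcorner\{t\in I_\gamma\}$ under $\gamma\mapsto\gamma(t)$ is $\rho_i(t,\cdot)\mathscr L^1$. By Fubini's theorem and the continuity of translations in $L^2$,
\[
\frac1\eps\iint T_\eps\dif\omega_1\dif\omega_2
=\frac1\eps\int_{-\eps}^{\eps}\int_{\R^2}\rho_1(t,x)\rho_2(t,x+h)\dif t\dif x\dif h
\ \longrightarrow\ 2\int_{\R^2}\rho_1\rho_2=0 .
\]
Say that $\gamma_1$ and $\gamma_2$ \emph{cross} if $\gamma_1-\gamma_2$ takes both a positive and a negative value on $I_{\gamma_1}\cap I_{\gamma_2}$. In that case they meet at some time of this open interval, so $T_\eps\ge\eps/L$ for all small $\eps$. By Fatou's lemma, the set of crossing pairs is $\omega_1\otimes\omega_2$-negligible. It is also open. Therefore no curve of $\supp\omega_1$ crosses a curve of $\supp\omega_2$.

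\smallskip
\textbf{2.} \emph{Curves with the same final point are separated by a rational point.} By \eqref{eq:rep1}, $\omega_i$-a.e.\ curve satisfies
\[
\gamma\in\supp\omega_i,\qquad I_\gamma\neq\emptyset,\qquad \rho_i(t,\gamma(t))>0\ \text{ for a.e.\ }t\in I_\gamma .
\]
Let $\Gamma_i$ be a $\sigma$-compact set of such curves with full $\omega_i$-measure. By \eqref{eq:rep2}, the measure $(\dive V_1)^-\wedge(\dive V_2)^-$ is concentrated on the Borel set
\[
Z:=e_2(\Gamma_1)\cap e_2(\Gamma_2).
\]
A point of $Z$ is the final point of some $\gamma_1\in\Gamma_1$ and some $\gamma_2\in\Gamma_2$. The interval $I_{\gamma_1}\cap I_{\gamma_2}$ is then nonempty, and $\gamma_1\ne\gamma_2$ a.e.\ on it because $\rho_1\rho_2=0$. So there are rational numbers $s\in I_{\gamma_1}\cap I_{\gamma_2}$ and $y$ such that
\begin{equation}\label{eq:sep}
\gamma_1(s)<y<\gamma_2(s),
\end{equation}
or such that the same holds with the indices exchanged. By symmetry, it remains to show that for fixed $(s,y)$ the points of $Z$ obtained with \eqref{eq:sep} lie on a single graph.

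\smallskip
\textbf{3.} \emph{The Lipschitz bound.} Let $(t,x)$ and $(t',x')$ be two such points, with $t\le t'$, reached by the curves $\gamma_1,\gamma_2$ and $\gamma_1',\gamma_2'$ respectively. All four life spans contain $[s,t)$. At time $s$ we have $\gamma_1'<y<\gamma_2$ and $\gamma_1<y<\gamma_2'$. Step 1 then gives
\[
\gamma_1'(t)\le\gamma_2(t)=x=\gamma_1(t)\le\gamma_2'(t).
\]
Both $\gamma_1'(t)$ and $\gamma_2'(t)$ are within $L(t'-t)$ of $x'$, so $|x-x'|\le L|t-t'|$. A set whose points satisfy this inequality pairwise is contained in a graph.
\end{proof}

\section{Structure of the kinetic measures}\label{sec:structure}

As in \cite{DOW,AMT}, the jump set associated with a pair in $\mathbf P_\chi$ is
\[
\mathbf J:=\Big\{(t,x)\in\Omega:\ \limsup_{r\downarrow0}\frac{\nu(\mathrm B_r(t,x))}{r}>0\Big\},
\]
where $\mathrm B_r(t,x)$ is the ball of radius $r$ centered at $(t,x)$.

\begin{thm}\label{thm:main}
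Let $f$ be Lipschitz, let $u:\Omega\to[0,1]$ be a quasi-entropy solution of \eqref{eq:cl}, and let $(\mu_0,\mu_1)\in\mathbf P_\chi$ be minimal. Then
\[
\nu_1=\nu_1\llcorner\mathbf J .
\]
Moreover, $\nu_1$ is concentrated on countably many $L$-Lipschitz graphs $x=\gamma(t)$.
\end{thm}

Theorem 4.5 of \cite{AMT} is the case in which $f\in C^2$ is weakly genuinely nonlinear, meaning that every level set of $f'$ is Lebesgue negligible. Under that assumption \cite{DOW} also gives the rectifiability of $\mathbf J$ and the existence of traces on it. We do not use these facts.

Call a Borel set $E\subset\Omega$ \emph{diffuse} if $\nu(E\cap G)=0$ for every graph $G$. We split such a set as $E=E^+\cup E^-$, by a Hahn decomposition, so that $m\ge0$ on $E^+$ and $m\le0$ on $E^-$. The next proposition says that on a diffuse set the right-hand side of \eqref{eq:kin} is a measure with the sign of the source. It does not require minimality.

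\begin{prop}\label{prop:sign}
Let $(\mu_0,\mu_1)\in\mathbf P_\chi$ and let $E$ be diffuse. Then
\begin{equation}\label{eq:mono}
\alpha_h\ge\alpha_k\ \text{ on }E^+,\qquad \alpha_h\le\alpha_k\ \text{ on }E^-,\qquad\text{for all }h<k\text{ in }K .
\end{equation}
Consequently $\sigma:=\partial_v(\mu_1\llcorner E)+\mu_0\llcorner E$ is a measure, and $p_\sharp|\sigma|=|m|\llcorner E$.
\end{prop}

\begin{proof}
\textbf{1.} For $h<k<l$ in $K$, set
\[
V_1:=\int_k^l\chi\,\big(1,f'(v)\big)\dif v,\qquad V_2:=\int_h^k(1-\chi)\,\big(1,f'(v)\big)\dif v .
\]
These fields are admissible, with $\dive V_1=\alpha_k-\alpha_l$ and $\dive V_2=\alpha_k-\alpha_h$. The first density vanishes where $u\le k$ and the second where $u\ge k$. By Proposition \ref{prop:planar},
\begin{equation}\label{eq:add}
|\alpha_h-\alpha_l|=|\alpha_h-\alpha_k|+|\alpha_k-\alpha_l|
\end{equation}
outside countably many graphs. By Lemma \ref{lem:graph}, the intersection of $E$ with these graphs is negligible for $\alpha_h$, $\alpha_k$ and $\alpha_l$. So \eqref{eq:add} holds on all of $E$.

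Given $h<k$ in $K$, add a negative level below $h$ and a level larger than $1$ above $k$. Applying \eqref{eq:add} twice, we find
\[
|m|=|m-\alpha_h|+|\alpha_h-\alpha_k|+|\alpha_k|\qquad\text{on }E .
\]
The three measures $m-\alpha_h$, $\alpha_h-\alpha_k$, $\alpha_k$ add up to $m$. Hence each of them is nonnegative on $E^+$ and nonpositive on $E^-$, which proves \eqref{eq:mono}.

\smallskip
\textbf{2.} Let $\sigma_\pm:=\partial_v(\mu_1\llcorner E^\pm)+\mu_0\llcorner E^\pm$. By \eqref{eq:M}, Lemma \ref{lem:slice} and \eqref{eq:mono}, every test function $\Phi\ge0$ satisfies
\[
\langle\sigma_+,\Phi\rangle=\int_{E^+\times\R}\partial_v\Phi\dif M
=\lim_{\delta\downarrow0}\frac1\delta\int_\R\int_{E^+}\Phi(\cdot,k)\dif(\alpha_{k-\delta}-\alpha_k)\dif k\ \ge0 .
\]
So $\sigma_+$ is a nonnegative measure, and in the same way $\sigma_-$ is a nonpositive one. Both are supported in $\Omega\times[0,1]$. Testing with functions independent of $v$ near $[0,1]$ gives $p_\sharp\sigma_\pm=m\llcorner E^\pm$. The claim follows, since $\sigma=\sigma_++\sigma_-$.
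\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1.} Let $E$ be diffuse and let $\sigma$ be as in Proposition \ref{prop:sign}. The pair
\[
\hat\mu_0:=\mu_0\llcorner(\Omega\setminus E)+\sigma,\qquad \hat\mu_1:=\mu_1\llcorner(\Omega\setminus E)
\]
belongs to $\mathbf P_\chi$. It precedes $(\mu_0,\mu_1)$, because $p_\sharp|\sigma|=|m|\llcorner E\le\nu_0\llcorner E$. By minimality $\hat\mu_1=\mu_1$, that is, $\nu_1(E)=0$.

\smallskip
\textbf{2.} The set $\Omega\setminus\mathbf J$ is diffuse. Indeed, a Radon measure gives no mass to a Borel set of finite $\mathscr H^1$-measure on which its upper $1$-density is zero \cite[Theorem 2.56]{AFP}, and graphs have locally finite length. Step 1 gives $\nu_1=\nu_1\llcorner\mathbf J$.

\smallskip
\textbf{3.} Fix a finite measure with the same null sets as $\nu$. Among all countable unions of graphs, let $\Sigma$ be one of largest measure; the union of a maximizing sequence will do. Then $\Omega\setminus\Sigma$ is diffuse, and Step 1 shows that $\nu_1$ is concentrated on $\Sigma$.
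\end{proof}

\begin{remark}
Since $\mu_\eta=p_\sharp(\eta'\mu_0-\eta''\mu_1)$, on a diffuse set we have $\mu_\eta=p_\sharp(\eta'\sigma)$, and so $|\mu_\eta|\le\|\eta'\|_{L^\infty(0,1)}|m|$ there. If $m=0$, all entropy productions are therefore concentrated on countably many graphs. This contains the concentration statements of \cite{DR,BM,Mar1}.
\end{remark}

\begin{remark}
Step 2 of the proof of \cite[Theorem 4.5]{AMT} treats $\{f''=0\}$ as a Lebesgue null set. Weak genuine nonlinearity does not imply this: take for $f''$ the distance from a Cantor set of positive measure. The proof above covers such fluxes as well.
\end{remark}

\section{Application to the Euler system with $\gamma=3$}\label{sec:euler}

In this section $\rho$ and $u$ are the density and the velocity of a gas, and
\begin{equation}\label{eq:euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x\big(\rho u^2+\rho^3/3\big)=0\qquad\text{in }\Omega=(0,T)\times\R .
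\end{equation}
As in \cite{AMT}, we consider weak solutions such that $(\rho,\rho u)$ takes values in a compact convex set $\mathcal K\subset\{\rho>0\}$, and which dissipate every entropy that is convex on $\mathcal K$. Let $w=u-\rho$ and $z=u+\rho$ be the Riemann invariants. By \cite{LPT2}, the function $g:=\mathbf 1_{\{w<v\le z\}}$ satisfies
\[
\partial_tg+v\,\partial_xg=\partial_{vv}\lambda
\]
for a nonpositive, locally finite measure $\lambda$ whose support is bounded in $v$. The following is \cite[Theorem 6.5]{AMT}.

\begin{thm}
The measure $p_\sharp|\lambda|$ is concentrated on countably many Lipschitz graphs.
\end{thm}

\begin{proof}
\textbf{1.} We begin with an observation from \cite{AMT}. If $(\eta,q)$ is a $C^2$ entropy pair for the Burgers equation, then $(\eta(w),q(w))$ and $(\eta(z),q(z))$ are entropy pairs for \eqref{eq:euler}. These entropies become convex on $\mathcal K$ after adding a large multiple of the energy $\rho u^2/2+\rho^3/6$. So $z$ and $w$ are quasi-entropy solutions of the Burgers equation, and each satisfies an equation of the form \eqref{eq:kin}. By conservation of mass they have the same source $m$.

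Let $[a,b]$ contain the values of $z$ and $w$, and let $\alpha_k$ and $\beta_k$ be their respective Kruzhkov productions. As in the proof of Theorem \ref{thm:main}, choose a countable union of graphs whose complement $E$ is diffuse for both solutions. By \eqref{eq:M} and Lemma \ref{lem:slice},
\begin{equation}\label{eq:lambda}
\partial_v\lambda=-(\alpha_k-\beta_k)\otimes\mathrm dk ,
\end{equation}
because the two sides have the same $v$-derivative and vanish for large $v$. Tested with a function of $v$ alone, \eqref{eq:lambda} is an identity between measures on $\Omega$. It can therefore be restricted to $E^\pm\times\R$.

\smallskip
\textbf{2.} For a.e.\ $k\in[a,b]$, the fields
\[
V_1:=\int_k^b g\,(1,v)\dif v,\qquad V_2:=\int_a^k\mathbf 1_{\{v>z\}}\,(1,v)\dif v
\]
are admissible, with divergences $\alpha_k-\beta_k$ and $\alpha_k-m$. Their densities vanish on $\{z\le k\}$ and on $\{z\ge k\}$ respectively. Proposition \ref{prop:planar} and Lemma \ref{lem:graph} give
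\[
|m-\beta_k|=|m-\alpha_k|+|\alpha_k-\beta_k|\qquad\text{on }E .
\]
By \eqref{eq:mono}, $m-\beta_k$ is nonnegative on $E^+$ and nonpositive on $E^-$, so the same is true of $\alpha_k-\beta_k$. For $k\notin[a,b]$ we have $\alpha_k=\beta_k$. By \eqref{eq:lambda}, each of the measures $\lambda\llcorner E^\pm$ is monotone in $v$. Their supports are bounded in $v$, so both vanish.
\end{proof}

\end{document}
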